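\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pt}{P_{\rm tot}}
\newcommand{\dht}{d_{\rm HT}}
\newcommand{\dle}{\mathrel{\dot\le}}
\newcommand{\dge}{\mathrel{\dot\ge}}
\newcommand{\zt}{\tilde\zeta}
\newcommand{\W}{\mathcal{W}}

\title{The Optimal SNR Exponent for Bursty and Delay-Limited Information in Heavy Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Messages of random size arrive at a transmitter, and each must cross a Rayleigh block-fading MIMO channel within $D$ timeslots, without feedback. This paper determines the best SNR exponent of the bit error probability, over all causal encoders and decoders, as the gap $\ep$ between the arrival rate and the maximal multiplexing gain tends to zero. The answer is the solution of a scalar differential equation. It holds for all antenna numbers, uniformly over all $D\ge2$, and depends on the source through a single burstiness parameter $\beta$. Compared with constant-rate traffic, bursty traffic retains the fraction $1-e^{-\beta(1-1/D)}$ of the exponent when $\ep D$ is small, and the fraction $1-2e^{-\beta/2}/(2+\beta)$ when $\ep D$ is large. The converse rests on an inequality between the redundancy of an arbitrary streaming code and the amount of information it sends ahead of the deadlines. The matching scheme uses overlapping two-layer codewords whose rate and duration follow the queue length.
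\end{abstract}

\section{Introduction}
This paper studies the fundamental limit on reliability when randomly arriving data must cross a fading channel by a deadline. The setting is as follows.
\begin{itemize}
\item Each timeslot brings a message of random size. The transmitter learns the size only when the message arrives.
\item The channel fades independently from slot to slot. The transmitter has neither channel knowledge nor feedback.
\item A message is due $D$ slots after it arrives. Every bit that is wrong or missing at that time is an error.
\item The transmitted signal may be any function of the messages that have arrived. No queueing discipline or block structure is imposed.
\end{itemize}

Kittipiyakul, Elia and Javidi \cite{KEJ} analyzed this problem at high signal-to-noise ratio (SNR) for one architecture, a first-come-first-served buffer feeding a block code of fixed rate and duration. They found the best rate and duration, and left open whether adapting the transmission to the queue length can raise the exponent. The larger question is what exponent is possible at all. We answer it for systems loaded close to capacity.

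\subsection{Prior Work and Our Contribution}
One group of results concerns messages of constant size. Zheng and Tse \cite{ZT} found the diversity-multiplexing tradeoff (DMT) $d_{\rm ch}(r)$ of a single fading block. Khisti and Draper \cite{KD} proved that a stream of equal messages with deadline $D$ has optimal exponent $D\,d_{\rm ch}(r)$. They achieve it by interleaving or by tree codes, and their converse chains together the outage events of successive messages. Leong and Ho \cite{LH} treat equal messages over erasure channels. In these models there is no random backlog.

A second group lets the traffic vary. The analysis in \cite{KEJ} optimizes within a given architecture, as does the dynamic program of Holliday, Goldsmith and Poor \cite{HGP} for systems with retransmission. For erasure channels, Tekin et al.\ \cite{THYJ} allow unequal messages that are all present at the start. Rudow and Rashmi \cite{RR} compare the rates of online and offline codes for variable-size messages under burst erasures.

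We know of no published work that determines the optimal exponent over all causal codes when both the arrivals and the fading are random. The difficulty is that an arbitrary code has no queue, rate or duration to analyze. We replace these by entropies and prove an inequality between them that is tight in heavy traffic.

Several ingredients are borrowed. Interleaving, tree coding and the chaining of outage events come from \cite{KD}. The entropy left in the transmitted signal after conditioning on the messages already due is used in \cite{LH}. Superposition for unequal diversity is studied in \cite{DT}, and the reduction of a Gaussian channel to quantized signal levels follows \cite{ADT}. Our loading rule is Glover's greedy matching rule \cite{Glover}.

\subsection{Overview of the Results}
A backlog has two effects on the best code. It leaves less time for coding, which makes protection against fading more expensive. It also shows that a rare arrival event has occurred, so less protection is needed to reach a given total exponent.

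The first effect is described by a function $p(z,x)$. It is the least redundancy per $D$ slots that survives the loss of $z$ degrees of freedom when a fraction $x$ of the deadline is not taken up by waiting. This function is constant for $x\ge1/2$. Thus the backlog can use up half of the deadline at no cost in redundancy.

Balancing the two effects gives a differential equation, and Theorem~\ref{thm} states that its solution is the optimal exponent in heavy traffic. In the single-antenna example of \cite{KEJ}, with unit mean packet size and a long deadline, the optimum is about $3.5$ times the exponent found there.

\subsection{Outline of the Paper}
Section~\ref{sec:model} gives the model. Section~\ref{sec:trade} introduces $p$ and states the inequality that every scheme obeys. Section~\ref{sec:main} contains the main theorem and the optimal scheme. Section~\ref{sec:app} treats examples, and Section~\ref{sec:sum} lists what remains open. All proofs are in the appendices.

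\subsection{Notations}
The SNR is $\rho$, logarithms have base two, and $N=\log\rho$. We write $f\dle g$ if $\limsup_{\rho\to\infty}N^{-1}\log(f/g)\le0$, and define $\dge$ likewise. We set $[x]_a^b=\max(a,\min(b,x))$ and $[x]^+=\max(x,0)$. The convex conjugate of $\Lambda$ is $\Lambda^*$.

The symbols $o(\cdot)$ and $O(\cdot)$ refer to $\ep\to0$, with any auxiliary constant $\delta$ held fixed, and are \emph{uniform in $D\ge2$}. For example, $o(D)$ means $D$ times a quantity that vanishes with $\ep$, even if $D$ is fixed. The limit $\rho\to\infty$ is always taken first.

\section{System Model}\label{sec:model}
\subsection{Channel and Coding Model}
There are $n_t$ transmit and $n_r$ receive antennas. Slot $t=1,2,\dots$ consists of $B$ channel uses,
\[
Y_t=H_tX_t+W_t,\qquad X_t\in\mathbb C^{n_t\times B},\qquad \|X_t\|_F^2\le B\rho .
\]
The entries of all $H_t$ and $W_t$ are independent $\mathcal{CN}(0,1)$. The power limit holds in every slot, so there is no long-term power control. Put
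\[
m=\min(n_t,n_r),\qquad L=|n_t-n_r|+1 .
\]
By \cite{ZT}, the event $\log\det(I+\rho H_tH_t^\dagger)\le rN$ has SNR exponent $d_{\rm ch}(r)$, the piecewise linear function through the points $(j,(n_t-j)(n_r-j))$. In particular, $d_{\rm ch}(m-y)\ge Ly$ for $0\le y\le m$, with equality for $y\le1$.

Message $M_t$ arrives at the start of slot $t$ and consists of $A_t$ independent fair bits. The messages, fading and noise are mutually independent.

\begin{defn}
A \emph{scheme} chooses $X_t$ as a function of $M_1,\dots,M_t$. It estimates $M_k$ from the outputs, channel matrices and message sizes up to slot $k+D-1$, the \emph{deadline} of $M_k$. The two terminals may share randomness.
\end{defn}

\subsection{Bit-Arrival Process in Heavy Traffic}
The sizes $A_t$ are i.i.d. We measure data in units of $BN$ bits and write
\[
a_t=A_t/(BN),\qquad \E a_t=\lambda=m-\ep .
\]
We use the smoothly-scaling sources of \cite{KEJ}, at the scaling for which bursts and fades have comparable exponents. That is, the limit
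\[
\Lambda(\theta)=\lim_{\rho\to\infty}N^{-1}\log\E\,\rho^{\theta a_1}
\]
exists for all $\theta$, and is finite near $0$, essentially smooth and lower semicontinuous, with $\Lambda'(0)=\lambda$. By the G\"artner--Ellis theorem \cite{DZ}, $P(a_1\in\mathcal U)\dge\rho^{-\inf_{\mathcal U}\Lambda^*}$ for every open set $\mathcal U$.

\begin{defn}
A family of such sources, indexed by $\ep$, is in \emph{heavy traffic} with variance $\sigma^2\in(0,\infty)$ if $\Lambda$ is twice continuously differentiable on a neighborhood of $0$ that does not depend on $\ep$, and $\Lambda''(\theta)\to\sigma^2$ as $(\ep,\theta)\to(0,0)$.
\end{defn}

For such a family, whenever $\theta=o(1)$ and $s=o(1)$,
\begin{equation}\label{quad}
\Lambda(\theta)=\lambda\theta+(1+o(1))\frac{\sigma^2\theta^2}{2},\qquad
\Lambda^*(\lambda+s)=(1+o(1))\frac{s^2}{2\sigma^2}.
\end{equation}
Three abbreviations are used throughout:
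\[
\beta=\frac{2m}{L\sigma^2},\qquad \chi=\ep D,\qquad x_0=1-\frac1D .
\]
A large $\beta$ means a smooth source.

\begin{ex}\label{ex}
The compound Poisson source with exponential packet sizes (CPE) of \cite{KEJ} has $\Lambda(\theta)=\mu\lambda\theta/(\mu-\theta)$ for $\theta<\mu$. Here $\sigma^2=2m/\mu$ and $\beta=\mu/L$.
\end{ex}

\subsection{Performance Measure and System Objective}
The total probability of bit error is
\[
\Pt=\liminf_{n\to\infty}\frac1{n\,\E A_1}\sum_{k=1}^n\E[\text{number of errors in }M_k].
\]
The optimal exponent $d^*$ is the supremum of $\liminf_{\rho\to\infty}(-N^{-1}\log\Pt)$ over all families of schemes. It depends on the source, on $D$ and on $B$.

\section{Asymptotic Analysis of Redundancy and Slack}\label{sec:trade}
\subsection{The Redundancy Function}
For $z\ge0$, write $\kappa=\lfloor z\rfloor$ and $\phi=z-\kappa$. For $x>0$, define, with $0/0=0$,
\begin{equation}\label{p}
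p(z,x)=\min\Big\{\frac{(\kappa+1)\phi}{\ell_0}+\frac{\kappa(1-\phi)}{\ell_1}:\
0\le\ell_1\le\ell_0\le1,\ \ \phi\ell_0+(1-\phi)\ell_1\le2x\Big\}.
\end{equation}

To motivate this, suppose that one codeword ends in every slot and that each is spread evenly over $\ell D$ slots. Fades of total depth $z$ then remove $z/(\ell D)$ from a codeword. On average, a bit is sent $\ell D/2$ slots before its codeword ends, so a slack of $xD$ slots permits $\ell\le2x$. Now split the signal levels $[0,1]$ at $\phi$, where level $u$ means power $\rho^u$. Fades that wipe out $\kappa$ slots can also remove the lower levels from one more slot. Giving the lower and upper levels separate durations $\ell_0D$ and $\ell_1D$ leads to \eqref{p}.

The differential equation of interest is
\begin{equation}\label{ode}
\zeta'(x)=\beta\,[\chi-p(\zeta(x),x)]\quad(0<x\le1),\qquad\zeta(0+)=0 .
\end{equation}
To state the properties of \eqref{p} and \eqref{ode}, put $\bar\ell(x)=\min(1,2x)$ and
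\[
\psi_\eta(j)=\inf_{0<\ell\le1}\Big(\frac j\ell+\frac{\eta\ell}2\Big),\qquad
\Psi_\eta(z)=(1-\phi)\psi_\eta(\kappa)+\phi\,\psi_\eta(\kappa+1),
\]
\[
y_\infty(x)=\frac{2\beta x}{2+\beta}\quad(x\le\tfrac12),\qquad
y_\infty(x)=1-\frac{2e^{-\beta(x-1/2)}}{2+\beta}\quad(x\ge\tfrac12).
\]

\begin{lem}\label{lem:p}
The function $p$ is nondecreasing in $z$ and nonincreasing in $x$, and the following hold.
\begin{enumerate}
\item $p(z,x)=\sup_{\eta>0}[\Psi_\eta(z)-\eta x]$.
\item $\max\{z,(z-1)/\bar\ell(x)\}\le p(z,x)\le z/\bar\ell(x)$. If $z\le\bar\ell(x)$, then $p(z,x)=z$.
\item If $0<\delta\le1/2$, $x,x'\ge\delta$ and $z,z'\le\chi$, then
$|p(z,x)-p(z',x')|\le2|z-z'|/\delta+\chi|x-x'|/\delta^2$.
\item Equation \eqref{ode} has a unique solution. It satisfies $0\le\zeta'\le\beta\chi$, $\zeta(x)\le p(\zeta(x),x)\le\chi$, and
\begin{equation}\label{sand}
\chi y_\infty(x)\le\zeta(x)\le\min\{\chi y_\infty(x)+1,\ \chi(1-e^{-\beta x})\}.
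\end{equation}
On $[\delta,1]$, the function $\zeta'/\chi$ has a Lipschitz constant depending only on $\beta$ and $\delta$. Changing $\chi$ by $\Delta$ changes $\zeta$ by at most $\beta|\Delta|$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:p}.\end{IEEEproof}

\subsection{A Tradeoff Obeyed by Every Scheme}
We first turn a scheme into a system of entropies. Fix a finite set $\mathcal S\subset[0,1]$ of fade depths containing $0$ and $1$. Below, $O_t^\alpha$ is a quantized observation of slot $t$ under a fade of depth $\alpha\in\mathcal S$, and $O_t=O_t^0$. A \emph{pattern} is a sequence $Z=(\alpha_t)$ in $\mathcal S$. We write $|Z|=\sum_t\alpha_t$ and $O^Z_{\le e}=(O_t^{\alpha_t})_{t\le e}$.

\begin{lem}\label{lem:h}
Suppose $d^*>E$. Let $\bar a_1,\dots,\bar a_n\ge\lambda$ be continuity points of $\Lambda^*$, put $K_e=\sum_{t\le e}\Lambda^*(\bar a_t)$, and assume $K_n<E$. Then there is a limit $h$ of normalized entropy functions, on the variables $M_t$ and $O_t^\alpha$ with $t\le n$, such that:
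\begin{itemize}
\item[(H1)] $h(M_k\mid M_{<k})\ge\bar a_k$ and $h(O_t\mid M_{\le t})=0$.
\item[(H2)] $h(O_t^\alpha)\le m-\alpha$. For $\alpha\le\alpha'$, $h(O_t^{\alpha'}\mid O_t^\alpha)=0$ and $h(O_t^\alpha\mid O_t^{\alpha'})\le\alpha'-\alpha$.
\item[(H3)] $h(O_t\mid O_t^\alpha,C)\le h(O_t\mid C)/m$ whenever $C$ consists of messages and of observations of earlier slots.
\item[(H4)] $h(M_{\le e-D+1}\mid O^Z_{\le e})=0$ whenever $L|Z|+K_e<E$.
\end{itemize}
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:h}.\end{IEEEproof}

For $D-1\le e\le n$, define the \emph{redundancy} and the \emph{slack}
\[
U_e=me-h(O_{\le e}),\qquad G_e=h(O_{\le e}\mid M_{\le e-D+1}).
\]
The slack is the information that has been sent but is not yet due. By (H2), $U_e$ is nondecreasing. By (H4), $h(O_{\le e})=h(M_{\le e-D+1})+G_e$. Hence
\begin{equation}\label{balance}
G_{D-1}\le mDx_0,\qquad G_e\ge0,\qquad G_e-G_{e-1}\le m-\bar a_{e-D+1}-(U_e-U_{e-1}).
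\end{equation}
So redundancy consumes slack. The next lemma shows that a shortage of slack in turn forces redundancy.

\begin{lem}\label{lem:key}
In the setting of Lemma~\ref{lem:h}, let $D-1\le e_0<e_1\le n$. Let $z\ge0$ have its fractional part in $\mathcal S$ and satisfy $Lz+K_{e_1}<E$. If $G_e\le mDx$ for $e_0<e\le e_1$, then
\begin{equation}\label{key}
U_{e_1}-U_{e_0}\ge\frac{e_1-e_0}{D}\Big[p\Big(z,\,x+\frac{4z+1}D\Big)-\frac{z^2}D\Big]-z .
\end{equation}
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:key}.\end{IEEEproof}

\section{Main Result: Optimal Exponent over All Causal Schemes}\label{sec:main}
\begin{thm}\label{thm}
Fix $n_t$, $n_r$ and a family of sources in heavy traffic. Let $\zeta$ solve \eqref{ode} with $\chi=\ep D$, and put
\[
\dht=L\,\zeta(1-1/D).
\]
For every $\delta>0$ there is an $\ep_0>0$ such that, for all $\ep<\ep_0$ and all $D\ge2$,
\[
(1-\delta)\,\dht\le d^*\le(1+\delta)\,\dht .
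\]
The upper bound holds for every $B$. The lower bound holds for every $B$ if $n_t=1$, and for all $B\ge B_0(\delta,\ep,D)$ otherwise. The value $\dht$ has a closed form in two cases.

\underline{Case 1}: If $\ep D\le\min(1,2/\beta)$, then
\begin{equation}\label{case1}
\dht=L\ep D\,\big(1-e^{-\beta(1-1/D)}\big).
\end{equation}

\underline{Case 2}: If $\ep D\to\infty$, then
\begin{equation}\label{case2}
\frac{\dht}{L\ep D}\to1-\frac{2e^{-\beta/2}}{2+\beta}.
\end{equation}
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:main}.\end{IEEEproof}

The factor $L\ep D=D\,d_{\rm ch}(\lambda)$ is the optimal exponent for constant arrivals \cite{KD}. The remaining factor is the price of burstiness.

Equation \eqref{ode} has a simple reading. At slack $x$ the code is protected against fades of total depth $\zeta(x)$, which leaves a spare rate of $(\chi-p)/D$. As in Kingman's heavy-traffic law \cite{Kingman}, pushing the backlog up by $mD\,dx$ against this drift has exponent $2m(\chi-p)\,dx/\sigma^2$. The protection $L\zeta$ may be lowered by that amount, and it reaches zero when the slack does.

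Case 1 includes every fixed deadline. The relevant fades reach only the lowest signal levels. These levels can carry fresh bits and be interleaved over the whole deadline.

In Case 2 the fades remove entire dimensions from many slots. Once the backlog passes half of the deadline, the codewords must be shortened.

Between the two cases the exponent is given by \eqref{ode}. By \eqref{sand}, for large $D$ the ratio $\dht/(L\ep D)$ lies asymptotically between the constant in \eqref{case2} and $1-e^{-\beta}$.

\subsection{An Asymptotically Optimal Scheme}\label{sec:scheme}
Fix $\delta\in(0,1/8)$, and let $\zt$ solve \eqref{ode} with $(1-2\delta)\chi$ in place of $\chi$. Pad or truncate each message to size $\hat a_t=[a_t]_\lambda^{mD}$. There is one codeword for each slot $e$. It uses parts of slots $e-D+1,\dots,e$ and is decoded at the end of slot $e$.

\emph{Frames.} Time is divided into frames of
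\begin{equation}\label{F}
F=D\lceil\ep^{-1/2}\rceil
\end{equation}
slots. The first $D$ slots of a frame are \emph{guard} slots, and the others are \emph{regular}. Any regular slots among $t,\dots,t+D-1$ therefore belong to the frame containing $t$. Let $Q_i$ be the backlog at the start of frame $i$, and set
\[
\xi(q)=\max\Big\{\delta,\ x_0-\delta-\frac q{mD}\Big\},\qquad \xi_i=\xi(Q_i),\qquad z_i=\zt(\xi_i).
\]

\emph{Layout.} Let $\phi$ be the fractional part of $z_i$, and let $(\ell_0,\ell_1)$ attain $p(z_i,\xi_i)$. In a regular slot $t$ of frame $i$, the \emph{span} of level $u$ is
\[
s_t(u)=\max(1,\lceil D\ell_0\rceil)\quad(u<\phi),\qquad s_t(u)=\max(1,\lceil D\ell_1\rceil)\quad(u\ge\phi).
\]
In a guard slot, $s_t(u)=\lceil\delta D\rceil$ for all $u$. Level $u$ of the $j$th channel use of slot $t$ is given to codeword $t-1+\lceil s_t(u)j/B\rceil$. Up to rounding, the share of codeword $e\ge t$ in slot $t$ is
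\[
c_{t,e}=m\int_0^1\frac{\mathbf 1\{e-t<s_t(u)\}}{s_t(u)}\,du,\qquad\text{and}\qquad\sum_ec_{t,e}=m .
\]

\emph{Payload.} If slots $e-D+1,\dots,e$ are all regular slots of frame $i$, codeword $e$ has overhead $r_e=(p(z_i,\xi_i)+\delta\chi)/D$. Otherwise $r_e=3\ep/\delta$. The overhead is taken from the end of the codeword. That is, \emph{cell} $(t,e)$ holds $b_{t,e}$ units of data, where
\begin{equation}\label{pay}
\sum_{t'=t}^eb_{t',e}=\Big[\sum_{t'=t}^ec_{t',e}-r_e\Big]^+ .
\end{equation}
All these quantities are known by the first slot of the codeword.

\emph{Loading.} In slot $t$, the cells $(t,e)$ are filled in order of $e$. Each takes the oldest waiting data \emph{whose deadline is at least $e$}. Data still waiting after its deadline is dropped. We treat data as a fluid. Rounding to whole bits adds to each nonempty cell a number of bits that does not grow with $\rho$.

\emph{Signaling.} The symbols of codeword $e$ in slot $t$ are random functions of the data loaded into it up to slot $t$. The two ranges of levels are superposed. Details are in Appendix~\ref{app:dec}.

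\section{Applications of the Result}\label{sec:app}
We apply Theorem~\ref{thm} to the CPE source of Example~\ref{ex}.

\subsection{SISO Rayleigh Fast-Fading Channel}
Take $n_t=n_r=B=1$, so that $\beta=\mu$. This is the main example of \cite{KEJ}. For large $D$, the exponent found there for the best fixed rate and duration is, in its integer-relaxed form,
\[
(1-\lambda)(D+1)\,\frac{\mu}{(1+\sqrt{2\mu})^2}.
\]
The following table compares it with the optimum \eqref{case2}, in units of $(1-\lambda)D$.
\begin{center}
\begin{tabular}{l|ccccc}
$\mu$&0.1&0.5&1&2&10\\\hline
Fixed rate and duration \cite{KEJ}&0.048&0.125&0.172&0.222&0.334\\
Optimum over all schemes&0.094&0.377&0.596&0.816&0.999
\end{tabular}
\end{center}
The two rows also differ in kind as the source becomes smooth. The first tends to $1/2$ with a gap of order $\mu^{-1/2}$. The second tends to $1$ exponentially fast.

\subsection{MIMO Block-Fading Channel}
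Here $\beta=\mu/L$, and in Case 2
\[
d^*\sim\ep D\,L\Big(1-\frac{2e^{-\mu/(2L)}}{2+\mu/L}\Big).
\]
For constant traffic, each antenna added to the larger array adds $\ep D$ to the exponent. For bursty traffic the gain saturates. The right side is below $\mu\ep D$, the heavy-traffic exponent of the buffer alone, and approaches it as $L$ grows. Extra antennas therefore help little once $L$ is well above $\mu$.

\section{Summary and Future Work}\label{sec:sum}
We have determined the heavy-traffic SNR exponent of bursty, delay-limited communication over all causal schemes, for every deadline $D\ge2$ and all antenna numbers. It is attained by a scheme whose parameters depend only on the queue length.

The theorem is asymptotic in the load, and it does not give the exact exponent at a fixed load. There the backlog can change appreciably within one deadline, while our argument needs it to move slowly. For $n_t>1$, the scheme needs long fading blocks, and we do not know whether short blocks suffice. Retransmission and cooperative relaying are not treated.

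\appendices

\section{Proof of Lemma~\ref{lem:p}}\label{app:p}
\emph{Part 1.} Program \eqref{p} is convex, and its last constraint is strictly feasible, so Lagrange duality applies to that constraint. Give it the multiplier $\eta/2$. The Lagrangian separates, and the minimizers $\min(1,\sqrt{2j/\eta})$ for $j=\kappa,\kappa+1$ already satisfy $\ell_1\le\ell_0$. This gives the formula, with $\eta=0$ covered by continuity. Both monotonicity claims follow from it.

\emph{Part 2.} The lower bound $z$ follows from $\ell_0,\ell_1\le1$. Jensen's inequality gives $p\ge\kappa/\bar\ell(x)$. For the upper bound, take $\ell_0=\ell_1=\bar\ell(x)$. If $z\le\bar\ell(x)$ and $z<1$, take $(\ell_0,\ell_1)=(1,0)$. If $z=\bar\ell(x)=1$, the two bounds agree.

\emph{Part 3.} Let $c\ge1$. Dividing both durations by $c$ shows that $p(z,x/c)\le c\,p(z,x)$. The function $\Psi_\eta$ is concave with $\Psi_\eta(0)=0$, so Part 1 gives $p(cz,cx)\le c\,p(z,x)$. Together these give $p(cz,x)\le c^2p(z,x)$. Hence $p$ is locally Lipschitz, with slopes at most $2p/z$ in $z$ and $p/x$ in $x$. For $x\ge\delta$ we have $p\le z/\delta$, and Part 3 follows.

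\emph{Part 4.} The right side of \eqref{ode} is nonincreasing in $\zeta$. So a subsolution that starts below a supersolution stays below it, because their difference cannot grow while it is positive. This comparison principle gives uniqueness.

Consider the solution started from $\zeta(a)=0$ at some $a>0$. Along it, $p\le\chi$. Indeed, on an interval where $p>\chi$, the solution decreases, so $p$ is nonincreasing there and cannot have risen above $\chi$. Thus $0\le\zeta'\le\beta\chi$. As $a\downarrow0$, these solutions increase to a solution of \eqref{ode} with the same bounds.

Since $y_\infty'=\beta(1-y_\infty/\bar\ell)$, Part 2 makes $\chi y_\infty$ a subsolution. It also makes $\chi y_\infty+1$ and $\chi(1-e^{-\beta x})$ supersolutions. This proves \eqref{sand}. The Lipschitz claim follows from Part 3. For $\Delta>0$, the functions $\zeta$ and $\zeta+\beta\Delta x$ are a subsolution and a supersolution for the parameter $\chi+\Delta$, which gives the last claim.\hfill$\blacksquare$

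\section{Proof of Lemma~\ref{lem:h}}\label{app:h}
For large $\rho$ there is a scheme with $\Pt<\rho^{-E}$. Some run of $n$ consecutive messages then has at most $n\,\E[A_1]\rho^{-E}$ expected errors. Renumber its slots $1,\dots,n$. Each of these messages has error probability $\dle\rho^{-E}$.

By unitary invariance we may write $H_t=\tilde H_tV_t$, where $V_t$ is a Haar unitary matrix independent of $\tilde H_t$. The columns of $\tilde H_t$ are orthogonal. The norms of the first $m$ are the singular values in decreasing order, and the other columns vanish. Let $v_{t,i}$ be the rows of $V_t$, and define
\[
O_t^\alpha=\big(\lfloor v_{t,1}X_t\rfloor,\dots,\lfloor v_{t,m-1}X_t\rfloor,\ \lfloor\rho^{-\alpha/2}v_{t,m}X_t\rfloor\big),
\]
where each real and imaginary part is rounded down.

Let $\Omega$ consist of the shared randomness, everything before slot $1$, and $(A_t,V_t)_{t\le n}$. Condition on the events $\mathcal A_t=\{\bar a_t<a_t<\bar a_t+1\}$ for $t\le n$. The finitely many joint entropies $H(\,\cdot\mid\Omega)/(BN)$ are then bounded. Let $h$ be their limit along a subsequence of $\rho$. It obeys the chain rule and all Shannon inequalities.

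Property (H1) holds because the bits are fair and the encoder is causal. Property (H2) follows by counting lattice points, using the power constraint.

For (H3), note that $X_t$ and $C$ do not depend on $V_t$, and the rows of $V_t$ are exchangeable. So the conditional entropy of a set of components of $O_t$ depends only on the size of the set. The $m$ terms of the chain rule for $h(O_t\mid C)$ are therefore nonincreasing. The last one is at most $h(O_t\mid C)/m$, and it is at least $h(O_t\mid O_t^\alpha,C)$.

For (H4), let $\mathcal F_t$ be the event that all singular values of $H_t$ are at most $1$ and the $m$th is at most $\rho^{-\alpha_t/2}$. The squared singular values have joint density proportional to
\[
\prod_i\nu_i^{L-1}e^{-\nu_i}\prod_{i<j}(\nu_i-\nu_j)^2,
\]
so $P(\mathcal F_t)\dge\rho^{-L\alpha_t}$. The event $\bigcap_{t\le e}(\mathcal A_t\cap\mathcal F_t)$ thus has probability $\dge\rho^{-K_e-L|Z|}$. Given this event, the error probability of $M_{\le e-D+1}$ tends to zero. The events $\mathcal A_t$ with $t>e$ are independent of all this. By Fano's inequality, under the conditioned law,
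\[
N^{-1}H(M_{\le e-D+1}\mid Y_{\le e},\tilde H_{\le e},\Omega)\to0 .
\]

Given $O^Z_{\le e}$, $\tilde H_{\le e}$ and $\Omega$, each $H_tX_t$ lies within a bounded distance of a known matrix. So the conditional mutual information between the messages and $Y_{\le e}$ is bounded in $\rho$. We may therefore replace $Y_{\le e}$ by $O^Z_{\le e}$ in the last display. Finally, $\tilde H_{\le e}$ is independent of the messages, the observations $O_t^\alpha$ and $\Omega$. Hence it can be dropped from the conditioning, together with the events $\mathcal F_t$. This proves (H4).\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}
We follow a random pattern in which fades are placed, later revealed, and placed again. The redundancy that survives the pattern never decreases, and each revelation raises it.

\emph{Step 1: the random pattern.} Fix $\eta>0$ and put $w=\eta/D^2$. Partition $[0,\infty)$ into consecutive intervals $I_1,\dots,I_D$, where $I_\tau$ has length $w\tau$ for $\tau<D$. Take $\kappa$ tokens of depth $1$ and one token of depth $\phi$. Give them, respectively, the rates
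\[
w_\tau=\frac{|I_\tau\cap[0,\kappa)|}{\kappa\tau}\qquad\text{and}\qquad
w_\tau=\frac{|I_\tau\cap[\kappa,\kappa+1)|}{\tau},\qquad 1\le\tau\le D .
\]
For each token, $\sum_\tau\tau w_\tau=1$. So there is a stationary renewal process in which a lifetime of length $\tau$ ends at any given slot with probability $w_\tau$. Run these processes independently.

During a lifetime $t,\dots,t+\tau-1$, the token sits at slot $t$. It is removed at the end of slot $t+\tau-1$ and placed at the next slot. Simultaneous removals are made in a fixed order. The pattern $Z$ gives each slot the largest depth of a token sitting there. Thus $|Z|\le z$, and (H4) applies up to time $e_1$. From the end of slot $e_0$ onward, all tokens sit at positive slots, since $e_0\ge D-1$.

\emph{Step 2: a potential.} At time $e$ put
\[
R=me-|Z|-h(O^Z_{\le e}).
\]
By (H2), $U_e-z\le R\le U_e$. Also by (H2), $R$ does not decrease when a slot is appended, whatever its depth, or when a token is removed.

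Let $k=e-D+1$ and $g_t=h(O_t\mid O_{<t},M_{\le k})$, so that $\sum_{t\le e}g_t=G_e$. Consider the turn of a token of depth $\alpha$ at the end of slot $e$. Let $Z'$ be the pattern of the other tokens then present. There are at most $\kappa$ of them, and their positions are independent of the given token.

Suppose the token is removed from a slot $t$ that no other token occupies. By (H4) and then (H3), $R$ increases by
\begin{equation}\label{gain}
\alpha-h(O_t\mid O^Z_{\le e},M_{\le k})\ \ge\ \alpha-\frac{g_t'}m,\qquad
g_t':=h(O_t\mid O^{Z'}_{<t},M_{\le k}).
\end{equation}
We have $g_t'\ge g_t$, and $g_k'=0$ by (H1).

Expand $h(O^{Z'}_{\le e}\mid M_{\le k})\le G_e$ by the chain rule. An unoccupied slot contributes $g_t'$. By (H2), an occupied slot contributes at least $g_t-1$. Therefore
\begin{equation}\label{excess}
\sum_{t\text{ unoccupied}}(g_t'-g_t)\le\kappa .
\end{equation}

\emph{Step 3: the mean increase.} A lifetime $\tau$ ending at $e$ corresponds to $t=e-\tau+1$. Among the lifetimes $\tau<D$, at most $\kappa$ correspond to occupied slots, and for these we use only that $R$ does not decrease. For $\tau=D$, we have $w_D\le1/D$, and another token occupies slot $k$ with probability at most $\kappa/D$. By \eqref{gain} and \eqref{excess}, the expected increase due to this token at time $e$ is at least
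\[
\alpha\sum_\tau w_\tau-\frac1m\sum_{\tau<D}w_\tau\,g_{e-\tau+1}-2\kappa\max_{\tau<D}w_\tau-\frac{\alpha\kappa}{D^2}.
\]

Now sum over the tokens. For $\tau<D$ their rates add up to at most $w$, and each of the $\kappa$ tokens of depth $1$ has rate at most $w/\kappa$. So the three subtracted terms total at most $wDx+4\kappa w+z^2/D^2$.

The first terms total $(1-\phi)f(\kappa)+\phi f(\kappa+1)$, where $f(j)=\sum_\tau|I_\tau\cap[0,j)|/\tau$. If $j\in I_\tau$, then
\[
f(j)=w(\tau-1)+\frac{j-w\tau(\tau-1)/2}{\tau}
=\frac j\tau+\frac{w\tau}2-\frac w2\ \ge\ \frac{\psi_\eta(j)}D-\frac w2 .
\]
Hence in each slot $e_0<e\le e_1$, the mean of $R$ grows by at least
\[
\frac1D\Big[\Psi_\eta(z)-\eta\Big(x+\frac{4z+1}D\Big)-\frac{z^2}D\Big].
\]
Sum over $e$ and use $U_e-z\le R\le U_e$. Taking the supremum over $\eta$ with Lemma~\ref{lem:p} gives \eqref{key}.\hfill$\blacksquare$

\section{Proof of the Main Result}\label{app:main}
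In Case 1, the function $\chi(1-e^{-\beta x})$ is at most $\bar\ell(x)$. By Part 2 of Lemma~\ref{lem:p} it solves \eqref{ode}, which gives \eqref{case1}. Case 2 follows from \eqref{sand}.

Since $x_0\ge1/2$, \eqref{sand} also gives $\dht\ge L\chi\beta/(2+\beta)$. It therefore suffices to show that $|d^*-\dht|\le C\delta\chi$ for each $\delta\in(0,1/8)$ and all small $\ep$, where $C$ depends only on $L$ and $\beta$.

\subsection{Upper Bound}
Suppose that $d^*>E:=L\zeta(x_0)+4L\beta\delta\chi$. We construct arrivals that drive the slack below zero.

\emph{Step 1: the arrivals.} With $F$ as in \eqref{F}, define, starting from $x_0$,
\[
\gamma_j=\frac{\zeta'(x_j)}\beta+\delta\chi=\chi-p(\zeta(x_j),x_j)+\delta\chi,\qquad
x_{j+1}=x_j-\frac{F\gamma_j}{mD^2}.
\]
Then $\delta\chi\le\gamma_j\le2\chi$, so the steps are $o(1)$. Let $j^*$ be the first index with $x_{j^*}<2\delta$. For small $\ep$, $x_{j^*}\ge\delta$.

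For $j<j^*$, give the messages $jF<k\le(j+1)F$ the size $\bar a_k=\lambda+2\gamma_j/D$. Follow them by $\lfloor2\delta mD/\ep\rfloor+1$ messages of size $m+\ep$, and then by $D-1$ messages of size $\lambda$. Let $n$ be the total number of messages.

\emph{Step 2: their cost.} By \eqref{quad} and $L\beta=2m/\sigma^2$, group $j$ contributes to $K$ the amount
\[
(1+o(1))\frac{2F\gamma_j^2}{\sigma^2D^2}=(1+o(1))\,L\,\big(\zeta'(x_j)+\beta\delta\chi\big)(x_j-x_{j+1}).
\]
Any $D$ messages contribute $O(D\ep^2)=o(\chi)$. Put $e_j=jF+D-1$. Since $\zeta'/\chi$ is Lipschitz on $[\delta,1]$, summing gives
\[
K_{e_{j+1}}\le L[\zeta(x_0)-\zeta(x_j)]+L\beta\delta\chi+o(\chi),\qquad j<j^* .
\]
The messages of size $m+\ep=\lambda+2\ep$ contribute $2L\beta\delta\chi+o(\chi)$. Hence $K_n<E$, and $L\zeta(x_j)+K_{e_{j+1}}<E$ for $j<j^*$. Apply Lemma~\ref{lem:h}, with $\mathcal S$ containing the fractional parts of all $\zeta(x_j)$.

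\emph{Step 3: the slack runs out.} We show by induction that $G_{e_j}\le mDx_j$ for $j\le j^*$. The case $j=0$ is in \eqref{balance}. Assume the claim for some $j<j^*$. By \eqref{balance}, $G$ rises by at most $\ep$ per slot, so $G_e\le mD(x_j+o(1))$ for $e_j<e\le e_{j+1}$. Lemma~\ref{lem:key} with $z=\zeta(x_j)\le\chi$ gives
\[
U_{e_{j+1}}-U_{e_j}\ge\frac FD\Big[p\Big(z,\,x_j+\frac1D+o(1)\Big)-o(\chi)\Big]
\ge\frac FD\,[p(z,x_j)-o(\chi)].
\]
For $D\ge\ep^{-1/2}$, the second inequality follows from Part 3 of Lemma~\ref{lem:p}. For $D<\ep^{-1/2}$, we have $z<\sqrt\ep\le\bar\ell(x_j)$. Then $p(z,x_j)=z$, which is the least value of $p(z,\cdot)$.

By \eqref{balance}, for small $\ep$,
\[
G_{e_{j+1}}-G_{e_j}\le\frac FD\,[\chi-2\gamma_j-p(z,x_j)+o(\chi)]
=\frac FD\,[-\gamma_j-\delta\chi+o(\chi)]\le mD(x_{j+1}-x_j).
\]
This completes the induction, so $G_{e_{j^*}}<2\delta mD$. Each message of size $m+\ep$ then lowers $G$ by at least $\ep$. Thus $G$ becomes negative, a contradiction.

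\subsection{Lower Bound}
We analyze the scheme of Section~\ref{sec:scheme} and show that it achieves
\[
E:=L[\zt(x_0-\delta)-\zt(\delta)]-\delta\chi .
\]
By Part 4 of Lemma~\ref{lem:p}, $\dht-(4L\beta+1)\delta\chi\le E\le L\chi$. We may assume $E>0$ and $\lambda>m/2$.

\emph{Step 1: a cell is left unfilled only if the queue empties.} Suppose a cell of slot $t$ is not filled, yet data is waiting after all cells of that slot have been loaded. Let $j$ be the latest message with waiting data. Message $t$ is eligible for every cell of slot $t$, so $j<t$. Put $\tau=t-j\le D-1$.

Messages $j+1,\dots,t$ have been loaded completely. They can only have entered cells for which message $j$ was ineligible, that is, cells with $e\ge j+D$. All spans are at most $D$, so in slot $j+i$ such cells have total size at most $mi/D$. Hence
\[
\lambda\tau\le\frac{m\tau(\tau+1)}{2D}\le\frac{m\tau}2,
\]
a contradiction. So the backlog $Q(t)$ at the end of slot $t$ satisfies
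\begin{equation}\label{lindley}
Q(t)\le\Big[Q(t-1)+\hat a_t-\sum_eb_{t,e}\Big]^+,\qquad Q(t)\le mD^2 .
\end{equation}

\emph{Step 2: the service in a frame.} At most $3D$ codewords that meet a given frame have overhead $3\ep/\delta$. Together they cost $O(\chi)=o(\ep F)$. Also, $p(z_i,\xi_i)=(1-2\delta)\chi-\zt'(\xi_i)/\beta$. So the total size $S_i$ of the cells of frame $i$ satisfies
\begin{equation}\label{service}
S_i\ge F\Big[\lambda+\delta\ep+\frac{\zt'(\xi_i)}{\beta D}-o(\ep)\Big].
\end{equation}

\emph{Step 3: a good event.} Fix $\theta_0>0$ in the neighborhood where $\Lambda$ is smooth, and put
\[
J(a)=\max_{0\le\theta\le\theta_0}[\theta a-\Lambda(\theta)].
\]
This function is continuous and nondecreasing, and it vanishes for $a\le\lambda$. Thus $J(\hat a_t)\le J(a_t)$. The Chernoff bound gives $P(J(a_t)\ge y)\dle\rho^{-y}$.

Let $\nu_{t,1},\dots,\nu_{t,m}$ be the squared singular values of $H_t$, and put
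\[
\alpha_{t,i}=[-N^{-1}\log\nu_{t,i}]_0^1,\qquad f_t=\sum_i\alpha_{t,i}.
\]
The probability that $\|H_t\|>N$ decays faster than any power of $\rho$. So the outage exponent quoted in Section~\ref{sec:model} gives $P(Lf_t\ge y)\dle\rho^{-y}$.

Fix a message $k$, and let $\W=\{t\ge1:k-n_1\le t\le k+D-1\}$. The constant $n_1$ is chosen below and does not depend on $\rho$ or $k$. By independence, the event
\begin{equation}\label{good}
\sum_{t\in\W}\big(J(a_t)+Lf_t\big)<E
\end{equation}
fails with probability $\dle\rho^{-E}$, uniformly in $k$. Assume \eqref{good} from now on.

For $\theta=\sqrt{\chi/F}=o(1)$, \eqref{quad} gives $\theta[a_t-\lambda]^+\le J(a_t)+\sigma^2\theta^2$. Over any $F$ or fewer slots of $\W$, therefore,
\begin{equation}\label{small}
\sum_t[a_t-\lambda]^+=O(\sqrt{\chi F})=o(D).
\end{equation}
In particular, no message in $\W$ is truncated. The total overhead in a frame is $O(\ep F)=o(D)$. By \eqref{lindley} and \eqref{small}, the backlog rises by at most $o(D)$ over any part of a frame that lies in $\W$.

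\emph{Step 4: a large backlog leaves room only for small fades.} Call a frame \emph{busy} if all its cells are filled. Suppose $\W$ contains $\omega$ consecutive busy frames. By \eqref{lindley} and \eqref{service}, the arrivals in them total at least $\omega F(\lambda+\delta\ep/2)-mD^2$. With $\theta=\delta\ep/(4\sigma^2)$ this gives
\[
E>\theta\,(\omega F\delta\ep/4-mD^2).
\]
So $\omega$ is bounded by some integer $\omega_0(\delta,\ep,D)$. Choose $n_1=(\omega_0+4)F$.

Define the nondecreasing function
\[
\Phi(q)=L[\zt(x_0-\delta)-\zt(\xi(q))].
\]
It has $\Phi(0)=0$ and slope $O(\ep)$. If frame $i$ lies in $\W$ and is not busy, the queue empties in it by Step 1. Then $Q_{i+1}=o(D)$ and $\Phi(Q_{i+1})=o(\chi)$. If frame $i$ lies in $\W$ and is busy, we claim that
\begin{equation}\label{pot}
\Phi(Q_{i+1})-\Phi(Q_i)\le\sum_{t\in\text{frame }i}J(a_t).
\end{equation}

We may assume $Q_{i+1}>Q_i$. Let $\theta$ be the slope of the chord of $\Phi$ between these two points. They differ by $o(D)$, so the Lipschitz bound on $\zt'$ gives $0\le\theta\le L\zt'(\xi_i)/(mD)+o(\ep)$. By \eqref{quad} and \eqref{service},
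\[
F\Lambda(\theta)\le\theta F\Big[\lambda+\frac{\zt'(\xi_i)}{\beta D}+o(\ep)\Big]\le\theta S_i .
\]
The left side of \eqref{pot} is therefore at most $\theta(\sum_t\hat a_t-S_i)\le\sum_t(\theta\hat a_t-\Lambda(\theta))$, which proves the claim.

Now let $i$ be the frame containing $k$, or the frame before it. By the choice of $n_1$, either some earlier frame in $\W$ is not busy, or $\W$ reaches back to the empty initial queue. Summing \eqref{pot} from the last such point gives $\Phi(Q_i)\le\sum_{t\in\W}J(a_t)+o(\chi)$. With \eqref{good} and the definition of $E$,
\begin{equation}\label{cert}
z_i=\zt(\xi_i)>\zt(\delta)+\sum_{t\in\W}f_t .
\end{equation}
In particular $\xi_i>\delta$, and so $Q_i=mD(x_0-\delta-\xi_i)$.

\emph{Step 5: message $k$ is loaded in time.} Let $i$ be the frame containing $k$. If message $k$ is not completely loaded by its deadline, then every cell $(t,e)$ with $k\le t\le e\le k+D-1$ is filled with data from messages up to $k$. The amount of such data available is
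\[
Q(k-1)+\hat a_k\le Q_i+m+o(D)=mD(1-\delta-\xi_i)+o(D).
\]
On the other hand, these cells have total size at least
\[
m\sum_{j=1}^D\int_0^1\min\Big(1,\frac j{s_{k+D-j}(u)}\Big)du-\frac{3\ep D}\delta
\ \ge\ mD\Big(1-\xi_i-\frac\delta2\Big)-o(D).
\]
Here we applied $\sum_{j\ge1}[1-j/s]^+=(s-1)/2$ once to the regular span and once to the guard span, and used $\phi\ell_0+(1-\phi)\ell_1\le2\xi_i$. The last two displays are incompatible for small $\ep$. So message $k$ is carried entirely by codewords $k,\dots,k+D-1$.

\emph{Step 6: the codewords are decoded.} A codeword \emph{relies} on an earlier one if it lies underneath it in some channel use. This happens only in regular slots, and each codeword meets regular slots of at most one frame. So a chain of reliances stays with one frame. Decoding message $k$ thus involves at most $2F+D$ codewords. Their slots lie in $\W$, and their regular slots lie in frames for which \eqref{cert} holds.

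In the regular slots of frame $i$, the function $\Gamma(\alpha)=\int_0^\alpha du/s_t(u)$ is convex and increasing, because the span is nonincreasing in $u$. The depths $\alpha_{t,j}$ lie in $[0,1]$, and by \eqref{cert} they sum to at most $z_i=\kappa+\phi$. Over these slots, therefore,
\[
\sum_{t,j}\Gamma(\alpha_{t,j})\le\kappa\Gamma(1)+\Gamma(\phi)\le p(z_i,\xi_i)/D\le\ep .
\]
The corresponding sum over guard slots is at most $\chi/(\delta D)=\ep/\delta$. So every codeword $e$ involved satisfies
\begin{equation}\label{margin}
\sum_{t=e-D+1}^e\ \sum_{j=1}^m\int_0^{\alpha_{t,j}}\frac{du}{s_t(u)}\le r_e-\delta\ep ,
\end{equation}
where terms with $t<1$ are omitted.

By Lemma~\ref{lem:dec} below and a union bound over the first codeword to fail, message $k$ has error probability $\dle\rho^{-E}$ if $B\ge(mD+L\chi)/(\delta\ep)$ or if $n_t=1$. The bound is uniform in $k$. All moments of $a_k$ stay bounded as $\rho\to\infty$, so H\"older's inequality gives $\Pt\dle\rho^{-E}$. By Fatou's lemma, some realization of the shared randomness does as well.\hfill$\blacksquare$

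\section{Proof of Lemma~\ref{lem:dec}}\label{app:dec}
\begin{lem}\label{lem:dec}
There is a signaling rule with the following property. Fix message sizes and channel matrices for which codeword $e$ satisfies \eqref{margin}. If the decoder is given the codewords on which $e$ relies, its error probability is $\dle\rho^{mD-B\delta\ep}$, uniformly in these data. If $n_t=1$, then for every $B$ there is a rule for which this probability decays faster than any power of $\rho$.
\end{lem}

\begin{IEEEproof}
\emph{General antennas.} In a channel use, a codeword holds a range of levels $(u_0,u_1)$ equal to $(0,\phi)$, $(\phi,1)$ or $(0,1)$. Its symbol there is drawn uniformly from the ball of radius $\rho^{u_1/2}/2$ in $\mathbb C^{n_t}$. The draws are independent for each channel use and each value of the data loaded so far. The one or two symbols of a channel use are added, which respects the power limit.

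The upper codeword of a channel use ends before the lower one. Subtract its symbol when decoding the lower one. What remains is $y=Hx+Hx'+w$, where $x$ is the wanted symbol and $\|x'\|\le\rho^{u_0/2}$. Put $S=(I+\rho^{u_0}HH^\dagger)^{-1/2}$. The decoder looks for the unique content whose symbols all satisfy
\[
\|S(y-Hx)\|\le N .
\]
For the true content the left side is at most $1+\|w\|$. So it fails the test with probability smaller than any power of $\rho$.

If the true symbol $x$ and an independent symbol $\tilde x$ both pass, then $\|SH(\tilde x-x)\|\le2N$. The squared singular values of $SH$ are $\nu_j/(1+\rho^{u_0}\nu_j)$. When $\alpha_j<1$, this is at least $\frac12\rho^{-\max(\alpha_j,u_0)}$. The projection of $\tilde x$ on any $i$ orthonormal complex directions has density at most a constant times $\rho^{-iu_1}$. Projecting on the singular directions with $\alpha_j<u_1$ bounds the probability that $\|SH(\tilde x-x)\|\le2N$ by a constant times $N^{2m}\rho^{-v}$, where
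\[
v=\sum_j[u_1-\max(\alpha_j,u_0)]^+=\int_{u_0}^{u_1}\big(m-\#\{j:\alpha_j>u\}\big)\,du .
\]

Consider a wrong content that first differs from the true one in cell $(t,e)$. Then $b_{t,e}>0$, and its symbols from slot $t$ onward are independent of the true ones. Where codeword $e$ has a share of level $u$ in slot $t'$, it receives at least $B/s_{t'}(u)-1$ channel uses. By \eqref{margin} and \eqref{pay}, the exponents $v$ add up to at least
\[
B\Big(\sum_{t'=t}^ec_{t',e}-r_e+\delta\ep\Big)-mD=B\sum_{t'=t}^eb_{t',e}+B\delta\ep-mD .
\]
The number of such contents is $\dle\rho^{B\sum_{t'=t}^eb_{t',e}}$. A union bound over them and over $t$ proves the first claim.

\emph{One transmit antenna.} Here we share the levels instead of the channel uses. Fix a large integer $I$. In each channel use send
\[
x=N^2\sum_{j=0}^{I-1}\rho^{j/(2I)}d_j,
\]
where each digit $d_j$ is a Gaussian integer with coordinates in $[0,\rho^{1/(2I)}/N^3]$. For large $\rho$ this meets the power limit, and each digit carries asymptotically $N/I$ bits. If the noise has norm at most $N$, successive rounding from the top recovers every digit with $j/I\ge\alpha_{t,1}$. Treat the other digits as erased.

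Within each range of levels, deal the digit positions cyclically to the codewords that share the range. In each slot, the unerased digits of such a codeword then have the size given by its share of the levels above $\alpha_{t,1}$, up to an error of $C_0/I$, where $C_0$ is an absolute constant.

Let the bits of each digit be random binary linear functions of the data loaded into its codeword so far. Fix an erasure pattern allowed by \eqref{margin}. The union bound above shows that some nonzero content maps to zero on the unerased digits with probability $\dle\rho^{-B(\delta\ep-C_0D/I)}$. This tends to zero if $I>C_0D/(\delta\ep)$.

There are at most $(I+1)^D$ erasure patterns. So for each layout of the codeword and large $\rho$, a single choice of the linear maps works for all allowed patterns. With that choice, an error requires a noise vector of norm above $N$, whose probability decays faster than any power of $\rho$.
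\end{IEEEproof}

\end{document}
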